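\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theox}{Theorem}
\renewcommand{\thetheox}{\Alph{theox}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{dex}[theox]{Definition}
\newtheorem{notation}[theo]{Notations}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Btr}{Btr}
\title{Fibre products and the symmetry of Mackey algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group and $R$ a commutative ring. Rognerud proved that the Mackey algebra $\mu_R(G)$ is symmetric exactly when the Burnside algebras of the subgroups of $G$ have symmetrizing forms compatible with induction. We give a short proof of this theorem, with no computation in a basis and no double cosets. For every finite $G$-set $X$, the fibre product over $X$ gives a bilinear form which is a direct sum of forms on Burnside algebras. With $\Omega=\bigsqcup_{H\leqslant G}G/H$, the two implications are the cases $X=\Omega^2$ and $X=\Omega$.

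As an application, we show by means of one explicit form that $\mu_R(G)$ is symmetric if and only if every prime whose square divides $|G|$ is invertible in $R$.
\end{abstract}
\noindent{\it\footnotesize Key words: Finite group. Mackey algebra. Burnside ring. Symmetric algebra. Span.}\par
\noindent{\it\footnotesize A.M.S. subject classification: 19A22, 20C05, 16W99.}

\section{Fibre products and the symmetry of Mackey algebras.}
\subsection{Introduction.}
Fix a finite group $G$ and a commutative ring $R$ with unit. The Mackey algebra $\mu_R(G)$ of Th\'evenaz and Webb \cite{tw} is an $R$-free algebra of finite rank whose modules are the Mackey functors for $G$ over $R$. Unlike the group algebra, it may fail to be symmetric: over a field of characteristic $p$ it is self-injective only when $p^2\nmid|G|$ (Theorem 19.2 of \cite{tw}). Burnside algebras behave in a similar way, as Gustafson \cite{gustafson} showed over the integers and Deiml \cite{deiml} in characteristic $p$. Rognerud \cite{rognerud} connected the two questions through the following notion, where $RB(H)$ is the Burnside algebra of $H$.

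\begin{dex}
For each $H\leqslant G$, let $\phi_H:RB(H)\to R$ be a linear form, and put $b_{\phi_H}(Y,Z)=\phi_H(YZ)$.
\begin{enumerate}
\item We call $\phi=(\phi_H)_{H\leqslant G}$ \emph{stable under induction} if $\phi_H=\phi_G\circ\Ind_H^G$ for all $H$.
\item We call $(RB(H))_{H\leqslant G}$ a \emph{stable by induction family of symmetric algebras} if some such $\phi$ makes every $b_{\phi_H}$ non-degenerate.
\end{enumerate}
\end{dex}

\begin{theox}[Rognerud]\label{B}
The $R$-algebra $\mu_R(G)$ is symmetric if and only if $(RB(H))_{H\leqslant G}$ is a stable by induction family of symmetric algebras.
\end{theox}

The only earlier proof known to us is the one in \cite{rognerud}; Dell'Ambrogio and \v S\v tov\'\i\v cek \cite{ds} use the theorem without reproving it. That proof composes $\phi_G$ with Bouc's Burnside trace \cite{bouc_dim}, which comes from the tensor product of Mackey functors. The Gram matrix of the resulting form is computed in the Th\'evenaz--Webb basis by the Mackey formula and cut into blocks. A bijection between sets of double cosets matches each block with a block for the Mackey algebra of a subgroup, and the latter is then identified with the matrix of some $b_{\phi_H}$. The converse passes through the category of Mackey functors and its duality.

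We keep the same form, but replace this whole computation by one equality of $G$-sets,
\[
\Btr(UV)=U\times_{\Omega^2}V^{t},
\]
which can be read off from the definitions. Symmetry is then visible, and non-degeneracy follows by taking fibres (Lemma \ref{fibres}). The same lemma gives the converse. The only fact about $\mu_R(G)$ that we use is its standard description by spans, which is also a starting point of \cite{rognerud}.

The ingredients are classical. The formula for the trace is Bouc's. The equality above reflects the self-duality of objects in a category of spans (see e.g.\ \cite{ps}), although we do not need that formalism. Our converse is a direct version of Rognerud's idea of using the Burnside functor as a summand of the regular module. The idempotent which cuts out this summand is also used in \cite{ds}.

Section 2 is not needed for Theorem \ref{B}. It contains the following application.

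\begin{theox}\label{C}
The $R$-algebra $\mu_R(G)$ is symmetric if and only if every prime $p$ with $p^2\mid|G|$ is invertible in $R$.
\end{theox}

Necessity is noted in \cite{rognerud}. Sufficiency is proved there, with three different forms, in the semi-simple case, over $\mathbb Z$, and when all prime divisors of $|G|$ but one are invertible. Here a single form covers these cases and the remaining ones, such as $G=A_5$ over $\mathbb Z[1/2]$.

\begin{notation}\leavevmode
\begin{itemize}
\item Every $G$-set is finite, and $G_x$ is the stabilizer of a point $x$.
\item A $G$-set \emph{over} $X$ is a $G$-set $U$ with a $G$-map $U\to X$. Its fibre at $x\in X$ is a $G_x$-set, written $U_x$.
\item For $U$ and $V$ over $X$, the fibre product $U\times_XV$ is the $G$-set of pairs $(u,v)$ such that $u$ and $v$ have the same image in $X$.
\end{itemize}
\end{notation}

\subsection{Symmetric algebras.}
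A bilinear map $b:M\times N\to R$ is \emph{non-degenerate} if $m\mapsto b(m,-)$ is an isomorphism $M\to\Hom_R(N,R)$. A finite direct sum of bilinear maps is therefore non-degenerate if and only if each summand is.

\begin{de}
An $R$-algebra $A$ is \emph{symmetric} if it is finitely generated and projective over $R$ and has a non-degenerate bilinear form $b$ with $b(x,y)=b(y,x)$ and $b(xy,z)=b(x,yz)$ for all $x,y,z\in A$. We call such a form \emph{symmetrizing}.
\end{de}

We recall a standard fact.

\begin{lemma}\label{corner}
If $b$ is a symmetrizing form on $A$ and $e\in A$ is an idempotent, then the restriction of $b$ to $eA\times Ae$ is non-degenerate.
\end{lemma}
\begin{proof}
Put $f=1-e$. Then $b(ex,yf)=b(yf,ex)=b(y,fex)=0$, and likewise $b(fx,ye)=0$. So $b$ is the direct sum of its restrictions to $eA\times Ae$ and $fA\times Af$.
\end{proof}

\subsection{The Mackey algebra.}
For a $G$-set $X$, let $\B(X)$ be the Grothendieck group of $G$-sets over $X$ with respect to disjoint union, with scalars extended to $R$. It is a free $R$-module of finite rank, on the classes of transitive $G$-sets over $X$. If $X$ is a point, it is $RB(G)$. The operations below respect disjoint unions in each variable, so we define them on $G$-sets and extend them by linearity.

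Let $\Omega=\bigsqcup_{H\leqslant G}G/H$. A $G$-set $U$ over $\Omega^2$ is called a \emph{span}, and we write $(u_1,u_2)\in\Omega^2$ for the image of $u\in U$.

\begin{de}
The Mackey algebra $\mu_R(G)$ is the module $\B(\Omega^2)$ with the product
\[
UV=\{(u,v)\in U\times V\mid u_2=v_1\},\qquad (u,v)\mapsto(u_1,v_2)\in\Omega^2.
\]
Its unit is the diagonal of $\Omega^2$.
\end{de}

\begin{re}
This description goes back to Lindner \cite{lindner} and is the definition used in \cite{ds}. By Proposition 4.5.1 of \cite{bouc_green}, this $R$-algebra is isomorphic to the one given by generators and relations in \cite{tw}. The generators $t_H^K$, $r_H^K$ and $c_{g,H}$ correspond to the $G$-set $G/H$, with $xH$ mapped to $(xK,xH)$, $(xH,xK)$ and $(xg^{-1}\,{}^{g}H,xH)$ respectively.
\end{re}

\subsection{Burnside trace and fibre products.}
The \emph{transpose} $U^t$ of a span $U$ is the same $G$-set with the map $u\mapsto(u_2,u_1)$. Transposition is a linear involution of $\B(\Omega^2)$. The \emph{Burnside trace} is the linear map
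\[
\Btr:\mu_R(G)\to RB(G),\qquad \Btr(U)=\{u\in U\mid u_1=u_2\}.
\]
We take this formula as a definition and assume none of its properties.

\begin{lemma}\label{fibres}
Let $\phi$ be stable under induction and let $X$ be a $G$-set. The bilinear form
\[
\langle U,V\rangle_X=\phi_G(U\times_XV)
\]
on $\B(X)$ is non-degenerate if and only if $b_{\phi_{G_x}}$ is non-degenerate for every $x\in X$.
\end{lemma}
\begin{proof}
Let $T$ be any set of representatives of the orbits of $X$. A $G$-set $U$ over $X$ is recovered from its fibres by the isomorphism $\bigsqcup_{x\in T}G\times_{G_x}U_x\to U$, $[g,u]\mapsto gu$. So $U\mapsto(U_x)_{x\in T}$ is an isomorphism $\B(X)\to\bigoplus_{x\in T}RB(G_x)$, whose inverse is given by induction. The fibre of $U\times_XV$ at $x$ is $U_x\times V_x$, hence
\[
\langle U,V\rangle_X=\sum_{x\in T}\phi_G\big(\Ind_{G_x}^G(U_x\times V_x)\big)=\sum_{x\in T}b_{\phi_{G_x}}(U_x,V_x).
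\]
Thus $\langle-,-\rangle_X$ is the direct sum of the forms $b_{\phi_{G_x}}$ for $x\in T$, and $T$ can be chosen to contain any given point.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Write $A=\mu_R(G)$.

Suppose that $\phi$ is stable under induction and that every $b_{\phi_H}$ is non-degenerate. The form $b(U,V)=\phi_G(\Btr(UV))$ on $A$ is associative, since it depends only on the product $UV$. For spans $U$ and $V$, the definitions give
\begin{equation}\label{key}
\Btr(UV)=\{(u,v)\in U\times V\mid u_2=v_1,\ u_1=v_2\}=U\times_{\Omega^2}V^t.
\end{equation}
Exchanging $u$ and $v$ in the middle term shows that $b$ is symmetric. The last term shows that $b(U,V)=\langle U,V^t\rangle_{\Omega^2}$, so $b$ is non-degenerate by Lemma \ref{fibres}. Hence $A$ is symmetric.

Conversely, let $b$ be any symmetrizing form on $A$. Let $*\in\Omega$ be the point of $G/G$, and let $e\in A$ be the one-point span over $(*,*)$. Then $eU=\{u\mid u_1=*\}$ and $Ue=\{u\mid u_2=*\}$. So $e$ is an idempotent, and forgetting the coordinates fixed at $*$ gives identifications
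\[
eA=\B(\Omega),\qquad Ae=\B(\Omega),\qquad eAe=RB(G),
\]
under which the product $eA\times Ae\to eAe$ is $(U,V)\mapsto U\times_\Omega V$. Put $\phi_G(Z)=b(Z,1)$ for $Z\in eAe$, and $\phi_H=\phi_G\circ\Ind_H^G$. This family is stable under induction by construction, and
\[
b(U,V)=b(UV,1)=\langle U,V\rangle_\Omega\qquad(U\in eA,\ V\in Ae).
\]
By Lemma \ref{corner}, the form $\langle-,-\rangle_\Omega$ is non-degenerate. Every subgroup $H$ is the stabilizer of a point of $\Omega$, so every $b_{\phi_H}$ is non-degenerate by Lemma \ref{fibres}.
\end{proof}

\begin{re}
Every subgroup is also the stabilizer of a diagonal point of $\Omega^2$. So \eqref{key} and Lemma \ref{fibres} give the finer statement of \cite{rognerud} as well: for a given $\phi$ stable under induction, the form $\phi_G(\Btr(UV))$ is non-degenerate if and only if all the $b_{\phi_H}$ are. The blocks computed in \cite{rognerud} correspond to the orbits of $G$ on $\Omega^2$.
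\end{re}

\section{Symmetry over an arbitrary commutative ring.}
Let $\Lambda$ be the subring of $\mathbb Q$ generated by the inverses of the primes whose square divides $|G|$. A non-zero rational number lies in $\Lambda$ (resp.\ $\Lambda^\times$) exactly when its $p$-adic valuation is non-negative (resp.\ zero) for every prime $p$ with $p^2\nmid|G|$. We write $K'$ for the derived subgroup of $K$, and we use the following observation twice.

\begin{re}\label{index}
Suppose $p^2\nmid|G|$. A subgroup $S\leqslant G$ has a normal subgroup of index $p$ if and only if $p\mid|S:S'|$. This normal subgroup is then unique, since it is the set of elements of $S$ of order prime to $p$.
\end{re}

Let $\omega(K)$ be the number of distinct primes dividing $|K|$, and put $w(K)=(-1)^{\omega(K)}|K'|$. For $H\leqslant G$ and an $H$-set $Y$, define
\begin{equation}\label{form}
\phi_H(Y)=\frac1{|H|}\sum_{K\leqslant H}w(K)\,|Y^K|\ \in\mathbb Q.
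\end{equation}
The constant weight $1$ would give the form used in \cite{rognerud} in the semi-simple case, and the M\"obius function $\mu(1,K)$ would give Gustafson's form. Counting the pairs $(y,K)$ with $K\leqslant H_y$, we find for $L\leqslant H$ that
\begin{equation}\label{orbit}
\phi_H(H/L)=\frac1{|L|}\sum_{K\leqslant L}w(K).
\end{equation}
This does not depend on $H$, so $\phi$ is stable under induction.

\begin{lemma}\label{integral}
The numbers \eqref{orbit} belong to $\Lambda$.
\end{lemma}
\begin{proof}
Let $p$ be a prime with $p\mid|L|$ and $p^2\nmid|G|$. We must show that $p$ divides $\sum_{K\leqslant L}w(K)$. Let $P=\langle g\rangle\leqslant L$ have order $p$. As $w$ is invariant under conjugation, the sum is unchanged modulo $p$ if we keep only the subgroups $K$ which are normalized by $P$ and satisfy $p\nmid|K'|$.

These subgroups fall into disjoint pairs $\{J,JP\}$, where $J$ runs through the subgroups of $L$ of order prime to $p$ normalized by $P$. Indeed, both $J$ and $JP$ are kept, since $(JP)'\leqslant J$. Conversely, if $K$ is kept and $p\mid|K|$, then $P\leqslant K$ because $p^2\nmid|KP|$, and $K=JP$ for a unique $J$ by Remark \ref{index}.

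It remains to see that $w(JP)\equiv-w(J)\pmod p$. Write the abelian group $M=J/J'$ additively, so that $(JP)'/J'=(g-1)M$. The operator $1+g+\dots+g^{p-1}$ kills $(g-1)M$ and multiplies fixed points by $p$. Since $p\nmid|M|$, the only fixed point of $P$ in $(g-1)M$ is $0$. Therefore $|(JP)':J'|\equiv1\pmod p$, and we conclude with $\omega(JP)=\omega(J)+1$.
\end{proof}

The next proof combines two devices found in \cite{rognerud}: the determinant computation of the semi-simple case, and the matching of subgroups used there, after Deiml, in the $p$-local case.

\begin{prop}\label{det}
Let $H\leqslant G$, and let $[s(H)]$ represent the conjugacy classes of subgroups of $H$. In the basis of transitive $H$-sets,
\[
\det b_{\phi_H}=\pm\prod_{K\in[s(H)]}\frac{|N_H(K):K|}{|K:K'|},
\]
and this number belongs to $\Lambda^\times$.
\end{prop}
\begin{proof}
By \eqref{form},
\[
b_{\phi_H}(Y,Z)=\sum_{K\in[s(H)]}\frac{w(K)}{|N_H(K)|}\,|Y^K|\,|Z^K|.
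\]
When $[s(H)]$ is listed by increasing order, the matrix $\big(|(H/L)^K|\big)_{K,L}$ is triangular with diagonal entries $|N_H(K):K|$. So the determinant is the product of the numbers $w(K)\,|N_H(K):K|^2/|N_H(K)|$, which is the stated formula.

Let $p$ be a prime with $p^2\nmid|G|$. Each index in the formula has $p$-adic valuation $0$ or $1$. Consider the $H$-conjugacy classes of pairs $(J,S)$ with $J\trianglelefteq S\leqslant H$ and $|S:J|=p$. By Sylow's theorem in $N_H(J)/J$, they correspond bijectively to the classes of subgroups $J$ with $p\mid|N_H(J):J|$. By Remark \ref{index}, they also correspond bijectively to the classes of subgroups $S$ with $p\mid|S:S'|$. So the numerator and the denominator have the same valuation.
\end{proof}

The obstruction is due to Gustafson \cite{gustafson}; see also the examples in \cite{ds}.

\begin{lemma}\label{obstruction}
Let $P$ be a group of order $p^2$ and $k$ a field of characteristic $p$. For every linear form $\psi$ on $kB(P)$, the form $(Y,Z)\mapsto\psi(YZ)$ is degenerate.
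\end{lemma}
\begin{proof}
The group $P$ is abelian, so $P/K\cdot P/L=|P:KL|\,P/(K\cap L)$. It has $1$ or $p+1$ subgroups of order $p$. It follows that the linearly independent elements $P/1$ and $\sum_{|L|=p}P/L$ of $kB(P)$ are annihilated by $P/K$ for every $K<P$. Some non-zero linear combination $Y$ of these two elements satisfies $\psi(Y)=0$. Then $\psi(Y\cdot P/K)=0$ for all $K\leqslant P$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
If every prime whose square divides $|G|$ is invertible in $R$, there is a ring homomorphism $\Lambda\to R$. By Lemma \ref{integral}, the values \eqref{orbit} define linear forms $RB(H)\to R$. They are stable under induction, and their bilinear forms have invertible determinants by Proposition \ref{det}. So $\mu_R(G)$ is symmetric by Theorem \ref{B}.

Conversely, suppose that $\mu_R(G)$ is symmetric and $p^2\mid|G|$. Choose $P\leqslant G$ of order $p^2$. By Theorem \ref{B}, some linear form on $RB(P)$ gives a bilinear form with invertible determinant. This determinant remains invertible in every residue field of $R$. By Lemma \ref{obstruction}, no maximal ideal of $R$ contains $p$, so $p$ is invertible.
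\end{proof}

\end{document}
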